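\documentclass[12pt]{amsart}

\usepackage{fullpage,amsmath,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\symm}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\Delta_{\Z^d}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of convergence of the random Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bou-Rabee's theorem that the Abelian sandpile with stationary, ergodic initial heights has a deterministic scaling limit. We count the sites at which paraboloids with integer slopes touch the odometer from below, and then apply the pointwise ergodic theorem.

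The effective operator turns out to be given by the same formula as for the single source sandpile. The argument also yields convergence without the high density assumption.
\end{abstract}

\maketitle

\section{Introduction}
In the Abelian sandpile \cite{BTW87}, each site of $\Z^d$ carries an integer number of chips. A site holding at least $2d$ chips may {\it topple}, which sends one chip along each edge leaving it. To {\it stabilize} a configuration is to keep toppling until no such site remains. The number of topplings at each site is called the {\it odometer}, and it does not depend on the order of the moves.

W. Pegden and C. Smart \cite{PS13} proved that the sandpile grown from a single source has a scaling limit, described by an elliptic obstacle problem. To compare two scales they glue together translated copies of a piece of the odometer. This step is unavailable for random initial heights, since a translated piece no longer matches the chips beneath it. A. Bou-Rabee \cite{BR21} proved convergence in the random case by adapting the homogenization method of S. Armstrong and C. Smart \cite{AS14a}. To our knowledge his is the only proof in the literature. Here we give a much shorter one.

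For an example, roll a die at every site of a large square in $\Z^2$, put down that many chips, and stabilize. The theorem says that, seen from far away, the outcome does not depend on the rolls.

In general, let $d \geq 2$ and let $\eta: \Z^d \to \Z$ be a uniformly bounded, stationary, ergodic field with mean $m := \E(\eta(0)) > 2d-1$. Fix a bounded Lipschitz domain $W \subset \R^d$ and put $W_n := \Z^d \cap nW$. Let $v_n$ be the odometer of $\sigma_n := \eta \one_{W_n}$ and let $s_n := \sigma_n + \Lap v_n$ be the final configuration. For a symmetric matrix $M$, define
\begin{equation} \label{eq:F}
\begin{split}
\bar F_\eta(M) := \inf\{ t \in \R : {}& \mbox{almost surely there is $u : \Z^d \to \Z$ with} \\
& \Lap u + \eta \leq 2d-1 \mbox{ and } u(y) \geq \tfrac12 y^T(M - tI)y \mbox{ on $\Z^d$} \}.
\end{split}
\end{equation}
This depends only on the law of $\eta$. For $\eta \equiv 0$ it is the operator $\bar F_0$ of the single source sandpile.

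\begin{theorem}[Bou-Rabee] \label{thm:main}
The operator $\bar F_\eta$ is finite, Lipschitz, and degenerate elliptic. The pointwise minimum
\begin{equation} \label{eq:obstacle}
\bar v := \min \{ w \in C(\R^d) : w \geq 0, \ \bar F_\eta(D^2 w) \leq 0 \mbox{ in $W$}, \ \bar F_0(D^2 w) \leq 0 \mbox{ in $\R^d$} \},
\end{equation}
taken over viscosity supersolutions, is attained. Almost surely, $\bar v_n(x) := n^{-2} v_n([nx])$ converges to $\bar v$ uniformly, and $\bar s_n(x) := s_n([nx])$ converges weakly-$*$ in $L^\infty(\R^d)$ to
\[
s := \Delta \bar v + m \one_W .
\]
Furthermore, $s \leq 2d-1$, $\int_{\R^d} s = m|W|$, and $s$ vanishes outside a neighborhood of $W$ whose radius depends only on $W$ and $m$.
\end{theorem}

In \cite{BR21} the effective operator is defined implicitly, by balancing two subadditive Monge-Amp\`ere quantities. The hard part there is to show that these quantities depend continuously on a parameter and vanish at the balance point. That takes the subadditive ergodic theorem, regularity of concave envelopes, the Harnack inequality, Green's function estimates, and the theory of recurrent configurations.

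Starting from \eqref{eq:F} removes all of those steps, as well as the gluing construction of \cite{PS13}. We quote only the pointwise ergodic theorem and three standard facts about the Laplacian which were already needed in \cite{PS13}. The overall scheme, and the comparison at a point of twice differentiability, are those of Pegden and Smart. The idea of detecting an effective equation through the density of a contact set is due to L. Caffarelli, P. Souganidis, and L. Wang \cite{CSW05}; see also \cite{AS14b}. What we add is a contact event to which the ordinary ergodic theorem applies, and which turns local contacts of the odometer into stabilizing functions on all of $\Z^d$.

\subsection{Outline of the paper}
Section \ref{sec:prelims} lists the assumptions and the quoted results, and Section \ref{sec:sandpiles} proves the facts about toppling that we need. After an overview in Section \ref{sec:overview}, we introduce the contact event in Section \ref{sec:contact} and relate it to $\bar F_\eta$ in Section \ref{sec:effective}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}. Section \ref{sec:original}, which that proof does not use, checks that \eqref{eq:F} is the operator of \cite{BR21} up to normalization. Section \ref{sec:conclusion} removes the assumption on the mean.

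\section{Preliminaries} \label{sec:prelims}

\subsection{Notation and Conventions}
We write $\N = \{0,1,\ldots\}$ and $\Lap u(x) = \sum_{y \sim x} (u(y) - u(x))$, where the sum is over the $2d$ neighbors of $x$. The continuum Laplacian is $\Delta$. The set $\symm^d$ of real symmetric matrices carries its usual order. For $M \in \symm^d$ we put $q_M(x) = \frac12 x^T M x$, so that $\Lap q_M = \tr M$. Coordinatewise rounding of $x \in \R^d$ is denoted by $[x]$.

For $A \subset \Z^d$, the set $\partial A$ consists of the sites outside $A$ with a neighbor in $A$, and $\bar A = A \cup \partial A$. For $R \in \{1,2,\ldots,\infty\}$, let $Q_R = \{ y \in \Z^d : |y|_\infty < R\}$; in particular $Q_\infty = \Z^d$. Open balls of $\R^d$ are written $B_r(a)$. The positive constants $c, C$ never depend on $n$ or $R$.

A function $\phi$ {\it touches $w$ from below} at $a$ if $\phi(a) = w(a)$ and $\phi \leq w$ near $a$. An operator $F : \symm^d \to \R$ is {\it degenerate elliptic} if it is nondecreasing. For such $F$, the inequality $F(D^2 w) \leq 0$ holds in an open set in the {\it viscosity sense} if $F(D^2\phi(a)) \leq 0$ whenever a $C^2$ function $\phi$ touches $w$ from below at a point $a$ of that set.

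\subsection{Assumptions}
Fix an integer $K \geq 1$ and let $\Omega = \{-K, \ldots, K\}^{\Z^d}$, with the product $\sigma$-algebra and the shifts $(T_x \eta)(y) = \eta(x+y)$. The law $\P$ of $\eta$ is a shift-invariant, ergodic probability measure on $\Omega$. The {\it high density} assumption $m > 2d-1$ is not made in Sections \ref{sec:contact} and \ref{sec:effective}. The results there therefore apply also to the point mass at the zero configuration, that is, to $\bar F_0$.

\subsection{Standard tools}
The first tool is the multiparameter pointwise ergodic theorem \cite[Chapter 6]{Kre85}. It is usually stated for boxes with a corner at the origin. The form below follows by adding and subtracting rational boxes, and approximating $U$ from inside and outside.

\begin{prop} \label{prop:ergodic}
Let $f: \Omega \to \R$ be bounded and measurable. Almost surely, for every bounded $U \subset \R^d$ whose boundary has measure zero,
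\[
n^{-d} \sum_{x \in \Z^d \cap nU} f(T_x \eta) \to |U| \, \E f .
\]
\end{prop}

The second is compactness for the discrete Poisson equation; see \cite{KT90} and \cite[Proposition 2.3]{PS13}.

\begin{prop} \label{prop:compact}
If $u_n : \Z^d \to \R$ satisfy $|u_n| \leq Cn^2$ and $|\Lap u_n| \leq C$, then each subsequence of $n^{-2} u_n([nx])$ has a further subsequence converging locally uniformly to a continuous function.
\end{prop}

The remaining two tools concern the continuum Laplacian.
\begin{itemize}
\item {\it Calder\'on-Zygmund} (\cite{CZ61}; see \cite[Proposition 2.4]{PS13}). A continuous function $v$ with bounded distributional Laplacian is twice differentiable at almost every point, in the sense that it has a second order Taylor expansion there, and $\tr D^2 v = \Delta v$ almost everywhere.
\item {\it Alexandroff-Bakelman-Pucci} (ABP) \cite[Theorem 3.2]{CC95}. Let $f$ be continuous on a closed ball, nonnegative on its boundary, and negative somewhere inside, with $\Delta f \leq C$ in the viscosity sense. Then there is a set of positive measure at each point of which $f$ is negative and is touched from below by an affine function.
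\end{itemize}
We combine them as in \cite{PS13}.

\begin{prop} \label{prop:touch}
Let $v \in C(\R^d)$ have compact support and bounded distributional Laplacian. Let $w \in C(\R^d)$ be nonnegative, with $\Delta w \leq C$ in the viscosity sense. If $v > w$ somewhere, then there are $\epsilon > 0$ and a set of positive measure at each point $a$ of which $v(a) > 0$, $v$ is twice differentiable, and a quadratic with Hessian $D^2 v(a) + \epsilon I$ touches $w$ from below.
\end{prop}

\begin{proof}
Let $B_\rho(0)$ contain the support of $v$. For small $\epsilon > 0$, the function $f = w - v + \epsilon(\rho^2 - |x|^2)$ is negative somewhere in this ball and nonnegative on its boundary. Its Laplacian is bounded above in the viscosity sense: this is clear with $v$ replaced by a mollification, and viscosity inequalities pass to uniform limits. At almost every point $a$ of the set given by ABP, $v$ is twice differentiable. There $v(a) > w(a) \geq 0$, and $v + \epsilon |x|^2$ plus an affine function touches $w$ from below. The touching function has Hessian $D^2 v(a) + 2\epsilon I$ at $a$, and its Taylor expansion gives the claim.
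\end{proof}

\section{Sandpiles} \label{sec:sandpiles}
Let $\sigma \in \Omega$ and $A \subset \Z^d$. An integer-valued function $u$, of any sign, {\it stabilizes $\sigma$ in $A$} if $\Lap u + \sigma \leq 2d-1$ in $A$. This property is unchanged by adding an affine function with integer coefficients.

A function $v$ is {\it legal for $\sigma$ in $A$} if it counts the topplings of a finite sequence, started from $\sigma$, in which sites of $A$ topple only when they hold at least $2d$ chips. Sites outside $A$ may topple freely. In that case a site of $A$ which has toppled is left with a nonnegative height, and a site which has not can only have gained chips. Thus
\begin{equation} \label{eq:legal}
\sigma + \Lap v \geq 0 \mbox{ in $A \cap \{v > 0\}$}, \qquad \Lap v \geq -K \mbox{ in $A$}.
\end{equation}

We use the least action principle of A. Fey, L. Levine, and Y. Peres \cite{FLP10} in a local form.

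\begin{prop} \label{prop:lap}
Suppose that $v$ is legal for $\sigma$ in $A$ and $h$ stabilizes $\sigma$ in $A$. If $h \geq 0$ in $A$ and $h \geq v$ on $\partial A$, then $h \geq v$ in $A$.
\end{prop}

\begin{proof}
If not, consider the first moment at which some $x \in A$ is about to topple for the $(h(x)+1)$th time. Each neighbor $y$ has so far toppled at most $h(y)$ times. So $x$ holds at most $\sigma(x) + \Lap h(x) \leq 2d-1$ chips and is not allowed to topple.
\end{proof}

Stabilizing functions also survive lower limits.

\begin{lemma} \label{lem:liminf}
Let $u_R$ stabilize $\sigma$ in $Q_R$ for each finite $R$. If $u := \liminf_{R \to \infty} u_R$ is nowhere $-\infty$ and is finite at one site, then $u$ is finite everywhere and stabilizes $\sigma$ in $\Z^d$.
\end{lemma}

\begin{proof}
Taking lower limits gives $\sum_{y \sim x} u(y) \leq 2d\, u(x) + 2d-1 - \sigma(x)$ for every $x$. In particular, finiteness spreads from a site to its neighbors. A finite lower limit of integers is an integer.
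\end{proof}

\section{Method overview} \label{sec:overview}
Call a site a contact site for $M$ if some function stabilizing $\eta$ is touched there from below by a paraboloid with Hessian $M$. Since the slope of the paraboloid is free, this is a stationary notion. Let $v$ be a subsequential limit of $\bar v_n$. The argument runs as follows.
\begin{enumerate}
\item If a paraboloid with Hessian $M$ touches $v$ strictly from below, then about $n^d$ integer tilts of it touch $v_n$. One site accommodates boundedly many tilts. Hence contact sites have positive density, and this forces $\bar F_\eta(M) \leq 0$.
\item If $\bar F_\eta(M) < 0$, then contact sites occur near every macroscopic point. If $v > 0$ and $D^2 v < M$ at such a point, one contact site gives a way to stabilize with fewer topplings, which is impossible.
\item The first step makes $v$ a competitor in \eqref{eq:obstacle}. The second step and Proposition \ref{prop:touch} put it below every other competitor.
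\end{enumerate}

\section{A contact event} \label{sec:contact}

\subsection{The definition of $E_R$}
For $M \in \symm^d$ and $R \in \{1, 2, \ldots, \infty\}$, let $E_R(M)$ be the set of $\sigma \in \Omega$ for which some $u : \Z^d \to \Z$ stabilizes $\sigma$ in $Q_R$ and satisfies
\begin{equation} \label{eq:witness}
u(0) = 0, \qquad u(y) \geq q_M(y) - |y|_1 \mbox{ for $y \in Q_R$}.
\end{equation}
We call $u$ a {\it witness}. For finite $R$, membership in $E_R(M)$ depends on finitely many coordinates, so this set is measurable. The sets decrease with $R$, and Lemma \ref{lem:liminf} applied to a sequence of witnesses shows that
\begin{equation} \label{eq:intersection}
E_\infty(M) = \bigcap_{R < \infty} E_R(M).
\end{equation}

\subsection{Contact sites and their slopes}
The term $|y|_1$ in \eqref{eq:witness} leaves room to round a slope. Slopes are rounded in \cite{PS13}, and at a contact site in \cite{Kal26}.

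\begin{lemma} \label{lem:contact}
Let $R \leq \infty$ and $p \in \R^d$. If $u$ stabilizes $\sigma$ in $x + Q_R$, and $u(y) - q_M(y) - p \cdot y$ attains its minimum over $x + Q_R$ at $x$, then $T_x \sigma \in E_R(M)$.
\end{lemma}

\begin{proof}
For $y \in Q_R$ we have $u(x+y) - u(x) \geq q_M(y) + (Mx + p) \cdot y$. Hence $y \mapsto u(x+y) - u(x) - [Mx+p] \cdot y$ is a witness.
\end{proof}

The next observation underlies the discrete ABP inequality \cite{KT90}, and is also used in \cite{BR21}.

\begin{lemma} \label{lem:slopes}
If $\Lap f(x) \leq C$, then the vectors $p \in \R^d$ such that $f(y) - p \cdot y \geq f(x) - p \cdot x$ for all $y \sim x$ lie in a cube of side $C$.
\end{lemma}

\begin{proof}
The condition reads $f(x) - f(x - e_i) \leq p_i \leq f(x + e_i) - f(x)$ for each $i$. If all $d$ intervals are nonempty, their lengths are nonnegative and add up to $\Lap f(x)$.
\end{proof}

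\section{The effective equation} \label{sec:effective}

\subsection{Detecting the effective equation}
The contact event determines the sign of $\bar F_\eta$.

\begin{lemma} \label{lem:sign}
If $\bar F_\eta(M) < 0$, then $\P(E_\infty(M)) > 0$. If $\P(E_\infty(M)) > 0$, then $\bar F_\eta(M) \leq 0$.
\end{lemma}

\begin{proof}
If $\bar F_\eta(M) < 0$, there is $\epsilon > 0$ such that almost surely some $u \geq q_M + \epsilon |y|^2$ stabilizes $\eta$ in $\Z^d$. Then $u - q_M$ attains its minimum at some site $x$, and $T_x \eta \in E_\infty(M)$ by Lemma \ref{lem:contact}. Countably many translates of $E_\infty(M)$ thus cover almost all of $\Omega$, so this event is not null.

If $\P(E_\infty(M)) > 0$, then by ergodicity almost surely $T_x \eta \in E_\infty(M)$ for some $x$. Let $u$ be a witness. The function $y \mapsto u(y - x)$ stabilizes $\eta$ in $\Z^d$ and is at least $q_M(y) - C_{x,M}(1 + |y|)$. For any $t > 0$, adding a large integer puts it above $q_{M - tI}$.
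\end{proof}

\subsection{Basic properties of the effective equation}
The upper bound below uses the rounded quadratics of \cite{LPS16}. The lower bound is a version of the fact that a stationary sandpile of density above $2d-1$ cannot be stabilized \cite{FR05, FMR09}, with the usual random walk proof.

\begin{lemma} \label{lem:basic}
With $\eta_{\max}$ the essential supremum of $\eta(0)$,
\begin{equation} \label{eq:trace}
\tr M + m - (2d-1) \leq d\, \bar F_\eta(M) \leq \tr M + \eta_{\max}.
\end{equation}
Moreover, $\bar F_\eta$ is nondecreasing and Lipschitz, and $\bar F_\eta(M + tI) = \bar F_\eta(M) + t$.
\end{lemma}

\begin{proof}
Write $N = M - tI$. If $\tr N + \eta_{\max} = 0$, then $\Lap \lceil q_N \rceil + \eta$ is an integer less than $2d$ at every site. This gives the upper bound.

For the lower bound, suppose that almost surely some $u \geq q_N$ stabilizes $\eta$ in $\Z^d$. Let $\Pi f = f + \frac{1}{2d} \Lap f$ be the average of $f$ over neighbors. Then
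\[
k \tr N = 2d\, \Pi^k q_N(0) \leq 2d\, \Pi^k u(0) = 2d\, u(0) + \sum_{j=0}^{k-1} \Pi^j \Lap u(0) \leq 2d\, u(0) + k(2d-1 - Y_k),
\]
where $Y_k = \frac1k \sum_{j<k} \Pi^j \eta(0)$. So $\limsup Y_k \leq 2d-1 - \tr N$ almost surely. The $Y_k$ are uniformly bounded and have mean $m$, and Fatou's lemma gives $m \leq 2d-1 - \tr N$, as required.

Monotonicity and the formula for $\bar F_\eta(M + tI)$ are immediate from \eqref{eq:F}. Together they show that $\bar F_\eta$ is $1$-Lipschitz in the operator norm.
\end{proof}

\section{Proof of the Theorem} \label{sec:proof}
It is convenient to merge the two operators. Put
\[
\bar F(a, M) = \begin{cases}
\bar F_\eta(M) & \mbox{if $a \in W$,} \\
\min(\bar F_\eta(M), \bar F_0(M)) & \mbox{if $a \in \partial W$,} \\
\bar F_0(M) & \mbox{if $a \notin \overline{W}$.}
\end{cases}
\]
Call $w \in C(\R^d)$ {\it admissible} if $w \geq 0$ and $\bar F(a, D^2 \phi(a)) \leq 0$ whenever a $C^2$ function $\phi$ touches $w$ from below at a point $a$. High density and \eqref{eq:trace} give
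\begin{equation} \label{eq:order}
\bar F_0(M) \leq d^{-1} \tr M \leq \bar F_\eta(M),
\end{equation}
so the admissible functions are exactly the competitors in \eqref{eq:obstacle}.

For the rest of this section, fix $\eta$ for which the conclusion of Proposition \ref{prop:ergodic} holds for $f(\eta) = \eta(0)$ and for the indicators of all $E_R(M)$ with $R \leq \infty$ and $M$ rational. Almost every $\eta$ qualifies.

\subsection{Subsequential limits}
As in \cite{FLP10, BR21}, we confine the odometer with barriers depending on one coordinate. Choose $L$ with $W \subset (1-L, L-1)^d$, and for $k \geq 0$ let
\[
g_k(t) = \tfrac12 \big( (k+1)L - |t| \big)_+^2 - \tfrac{k+1}{2} \big( L - |t| \big)_+^2 .
\]
This function is nonnegative, $C^1$, piecewise quadratic, and zero for $|t| \geq (k+1)L$. It has $g_k'' = -k$ on $(-L,L)$ and $g_k'' \leq 1$ on every piece.

\begin{lemma} \label{lem:subsequence}
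Each subsequence of $\bar v_n$ has a further subsequence converging uniformly to a nonnegative, compactly supported $v \in C(\R^d)$. Along it, $\bar s_n$ converges weakly-$*$ to $\Delta v + m \one_W$. In particular $\Delta v$ is bounded.
\end{lemma}

\begin{proof}
Fix $i$ and let $h(x) = \lceil n^2 g_K(x_i/n) \rceil$. Rounding changes a second difference by less than $2$. Hence $\Lap h < 2 - K$ in $W_n$ and $\Lap h < 3$ everywhere, so $h$ stabilizes $\sigma_n$ in $\Z^d$. By Proposition \ref{prop:lap}, the toppling counts of any legal sequence are at most $h$. As this holds for every $i$, stabilization terminates, and the $\bar v_n$ are uniformly bounded and supported in a fixed cube. By \eqref{eq:legal} and stability of $s_n$, we have $-K \leq \Lap v_n \leq 2d-1+K$. Proposition \ref{prop:compact} now gives $v$.

For $\varphi \in C_c^\infty(\R^d)$,
\[
\int \varphi(x) (\Lap v_n)([nx]) \, dx = \int \bar v_n(x) \, n^2 \sum_{e \sim 0} \big( \varphi(x + e/n) - \varphi(x) \big) \, dx \to \int v \, \Delta \varphi .
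\]
Also $\sigma_n([nx]) \to m \one_W$ weakly-$*$, by Proposition \ref{prop:ergodic} applied to intersections of $W$ with boxes. Since the $\bar s_n$ are uniformly bounded, the remaining claims follow.
\end{proof}

In the next two lemmas $v$ is such a limit, and $n$ runs along the corresponding subsequence.

\subsection{The limit is a supersolution}
This is the counting step.

\begin{lemma} \label{lem:super}
The function $v$ is admissible.
\end{lemma}

\begin{proof}
Let $\phi$ touch $v$ from below at $a$. By continuity of $\bar F(a, \cdot)$, it suffices to prove $\bar F(a,M) \leq 0$ for each rational $M < D^2 \phi(a)$. Put $p_0 = D\phi(a) - Ma$. For small $r > 0$, the point $a$ is the only minimizer of $v(x) - q_M(x) - p_0 \cdot x$ on the closure of $B_{2r}(a)$. If $a \notin \partial W$, we also require this ball to miss $\partial W$.

By uniform convergence there is $\delta > 0$ with the following property. For all large $n$ and all $p \in \Z^d$ with $|p - np_0| \leq \delta n$, the minimum of
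\[
v_n(x) - q_M(x) - p \cdot x \qquad \mbox{over $x \in \Z^d \cap nB_{2r}(a)$}
\]
is attained only in $nB_r(a)$. Let $X_n$ be the set of all these minimizers. There are at least $cn^d$ slopes $p$. Since $\Lap(v_n - q_M) \leq C$, Lemma \ref{lem:slopes} shows that each site is a minimizer for at most $(C+1)^d$ of them. Hence $|X_n| \geq cn^d$, with a smaller $c$.

Fix a finite $R$. For large $n$, every $x \in X_n$ has $x + Q_R \subset nB_{2r}(a)$, so $T_x \sigma_n \in E_R(M)$ by Lemma \ref{lem:contact}. If $x + Q_R \subset W_n$, this says that $T_x \eta \in E_R(M)$. If $x + Q_R$ misses $W_n$, it says that the zero configuration lies in $E_R(M)$. Only $o(n^d)$ sites fall under neither case, because $\partial W$ is a compact null set. Proposition \ref{prop:ergodic} therefore yields
\[
c \leq |B_r(a) \cap W| \, \P(E_R(M)) + |B_r(a) \setminus W| \, \one\{ 0 \in E_R(M) \} .
\]
The constant $c$ does not depend on $R$, so by \eqref{eq:intersection} the same holds for $R = \infty$. One of the two terms is then positive. It is the first if $a \in W$ and the second if $a \notin \overline{W}$. In every case Lemma \ref{lem:sign} gives $\bar F(a,M) \leq 0$.
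\end{proof}

\subsection{The limit cannot be lowered}
The next proof is the lowering argument of \cite[Theorem 4.2]{PS13}, with a witness in place of the glued function.

\begin{lemma} \label{lem:sub}
If $a \notin \partial W$, $v(a) > 0$, and $v$ is twice differentiable at $a$, then $\bar F(a, D^2 v(a)) \geq 0$.
\end{lemma}

\begin{proof}
Otherwise there is a rational $M > D^2 v(a)$ with $\bar F(a,M) < 0$. Let
\[
\psi(x) = v(a) + Dv(a) \cdot (x-a) + q_M(x-a).
\]
Choose $r > 0$ so that $B_r(a)$ misses $\partial W$ and $\psi(x) > v(x)$ for $0 < |x-a| \leq r$. Then $\psi > 0$ on the closure of $B_r(a)$. On $A = \Z^d \cap nB_r(a)$ we have $\sigma_n = \xi$, where $\xi = \eta$ if $a \in W$ and $\xi = 0$ otherwise.

By Lemma \ref{lem:sign} and Proposition \ref{prop:ergodic}, for each $\rho > 0$ and all large $n$ there is a site $x \in nB_\rho(a)$ with $T_x \xi \in E_\infty(M)$. So we can choose such sites $x_n$ with $x_n / n \to a$. Let $u_n$ be witnesses for them, and set
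\[
h_n(x) = u_n(x - x_n) + [n Dv(a)] \cdot (x - x_n) + v_n(x_n) - 1 .
\]
This function stabilizes $\sigma_n$ in $A$. By \eqref{eq:witness}, $n^{-2} h_n(x) \geq \psi(x/n) - o(1)$ uniformly on $\bar A$. For large $n$ it follows that $h_n \geq 0$ in $A$ and $h_n \geq v_n$ on $\partial A$. But $h_n(x_n) = v_n(x_n) - 1$, contrary to Proposition \ref{prop:lap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The properties of $\bar F_\eta$ were proved in Lemma \ref{lem:basic}.

\subsubsection*{Step 1: Convergence}
Let $v$ be a subsequential limit and let $w$ be admissible. By \eqref{eq:trace}, $\Delta w \leq C$ in the viscosity sense. Suppose that $v > w$ somewhere. Since $\partial W$ is null, Proposition \ref{prop:touch} provides a point $a \notin \partial W$ to which Lemma \ref{lem:sub} applies, and at which admissibility of $w$ gives
\[
0 \geq \bar F(a, D^2 v(a) + \epsilon I) = \bar F(a, D^2 v(a)) + \epsilon \geq \epsilon .
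\]
This is absurd, so $v \leq w$. By Lemma \ref{lem:super}, $v$ is itself admissible. Hence the minimum $\bar v$ in \eqref{eq:obstacle} is attained, and every subsequential limit equals it. By Lemma \ref{lem:subsequence}, $\bar v_n \to \bar v$ uniformly and $\bar s_n \to s = \Delta \bar v + m \one_W$ weakly-$*$.

\subsubsection*{Step 2: Properties of $s$}
The bound $s \leq 2d-1$ is inherited from $s_n$, and $\int s = m|W|$ because $\bar v$ has compact support. Passing to the limit in \eqref{eq:legal} also gives $s \geq 0$ almost everywhere on $\{\bar v > 0\}$.

It remains to bound the support in terms of $m$ instead of $K$. We claim that $\bar v \leq w$ for $w(x) = g_m(x_i)$. A quadratic touching $w$ from below has Hessian at most $e_i e_i^T$, and at most $-m e_i e_i^T$ if it touches in $W$. Moreover $\bar F_0(e_i e_i^T) \leq 0$, since $\lceil y_i^2/2 \rceil$ has discrete Laplacian at most $2$. If the claim fails, consider the set of positive measure given by Proposition \ref{prop:touch}. At its points outside $\overline{W}$ we would have $\bar F_0(D^2 \bar v) \leq -\epsilon$, which Lemma \ref{lem:sub} forbids. At its points in $W$ we have $\bar v > 0$ and $\tr D^2 \bar v + m < 0$, which by the previous paragraph happens only on a null set. This contradiction proves the claim. As $i$ is arbitrary, $\bar v$ and $s$ vanish outside the cube $\{ |x|_\infty \leq (m+1)L \}$. \qed

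\section{Agreement with the original operator} \label{sec:original}
The proof is now complete. We add a check that \eqref{eq:obstacle} is the same obstacle problem as in \cite{BR21}, using only the definitions of that paper.

\subsection{Description of the original operator}
Let $A_n = \Z^d \cap B_n(0)$. For $f : \bar A_n \to \R$, let $\partial^- f$ be the set of $p \in \R^d$ for which $f(x) - p \cdot x$ attains its minimum over $\bar A_n$ at a site of $A_n$. Define $\partial^+ f$ likewise with the maximum. For $N \in \symm^d$, put
\begin{align*}
\mu_n(N) &= |A_n|^{-1} \sup \{ |\partial^+(u - q_N)| : u \mbox{ is legal for $\eta$ in $A_n$} \}, \\
\mu_n^*(N) &= |A_n|^{-1} \sup \{ |\partial^-(u - q_N)| : u \geq 0 \mbox{ stabilizes $\eta$ in $A_n$} \}.
\end{align*}
The operator of \cite[Section 6.1]{BR21} sends $M$ to the largest $l = l_M$ for which these two quantities have the same limit at $N = M + (l/d) I$.

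\subsection{Identification}
We assume high density throughout.

\begin{prop} \label{prop:same}
Fix $N \in \symm^d$. If $\bar F_\eta(N) > 0$, then almost surely $\mu_n^*(N) \to 0$ and $\liminf \mu_n(N) > 0$. If $\bar F_\eta(N) < 0$, then almost surely $\mu_n(N) \to 0$ and $\liminf \mu_n^*(N) > 0$. Consequently $l_M = -d\, \bar F_\eta(M)$.
\end{prop}

The minus sign reflects a difference of conventions: $l_M$ decreases with $M$, whereas $\bar F_0$ increases. The constraint in $W$ in \cite[Theorem 1.1]{BR21} has to be oriented like the one for $\bar F_0$, since otherwise the zero function would be a competitor. So oriented, it is the constraint in \eqref{eq:obstacle}.

\begin{proof}
Since $|x| \leq 2n$ on $\partial A_n$,
\begin{equation} \label{eq:dip}
f(0) \leq \min_{\partial A_n} f - \epsilon n^2 \quad \mbox{implies} \quad \partial^- f \supset B_{\epsilon n/2}(0).
\end{equation}
The symmetric statement holds for $\partial^+$.

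\smallskip
{\it Case 1: $\bar F_\eta(N) > 0$.}
By Lemma \ref{lem:slopes}, each site contributes measure at most $C$ to $\partial^-(u - q_N)$ when $u$ is stabilizing. By Lemma \ref{lem:contact}, a contributing site $x$ with $x + Q_R \subset A_n$ has $T_x \eta \in E_R(N)$. Proposition \ref{prop:ergodic} gives $\limsup \mu_n^*(N) \leq C\, \P(E_R(N))$. This tends to zero as $R \to \infty$, by \eqref{eq:intersection} and Lemma \ref{lem:sign}.

For the same reason, $\mu_n^*(N') \to 0$ for $N' = N - 4\epsilon I$ and small $\epsilon > 0$. Topple each $x \in \partial A_n$ exactly $\lceil q_N(x) \rceil + k$ times, where the integer $k$ makes these numbers nonnegative, and then stabilize $A_n$ by legal topplings. The resulting $u$ is both legal and stabilizing in $A_n$. On $\partial A_n$ we have $u - q_{N'} \geq k + 2\epsilon n^2$, so \eqref{eq:dip} forces $u(0) > k + \epsilon n^2$ for large $n$. Since $u - q_N \leq k+1$ on $\partial A_n$, the version of \eqref{eq:dip} for $\partial^+$ gives $\liminf \mu_n(N) > 0$.

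\smallskip
{\it Case 2: $\bar F_\eta(N) < 0$.}
For some $\epsilon > 0$, almost surely a function $h \geq q_N + 2\epsilon |x|^2$ stabilizes $\eta$ in $\Z^d$. Adding an integer makes $h$ nonnegative on $\bar A_n$, so \eqref{eq:dip} gives $\liminf \mu_n^*(N) > 0$.

Further legal topplings in $A_n$ raise $u$ without changing it on $\partial A_n$, and so can only enlarge $\partial^+(u - q_N)$. In the definition of $\mu_n$ we may thus take $u$ to be stabilizing as well, as was noted in \cite{BR21}. Let $G_R$ be the event that there are $p_R \in \R^d$ and a function $u_R$, legal and stabilizing for $\eta$ in $Q_R$, with
\[
u_R(x) \leq u_R(0) + p_R \cdot x + q_N(x) \quad \mbox{on $\bar Q_R$}.
\]
These events depend on finitely many coordinates and decrease with $R$. By \eqref{eq:legal}, Lemma \ref{lem:slopes} applies to $q_N - u$, and counting sites as in Case 1 gives $\limsup \mu_n(N) \leq C\, \P(G_R)$. It remains to show that $\bigcap_R G_R$ is null.

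By \eqref{eq:trace}, $\bar F_\eta(0) > 0$, so by Lemma \ref{lem:sign} almost surely no translate of $\eta$ lies in $E_\infty(0)$. Suppose that such an $\eta$, for which $h$ also exists, lies in every $G_R$. Then $u_R \to \infty$ at every site. Indeed, otherwise Lemma \ref{lem:liminf} gives an $\N$-valued function stabilizing $\eta$ in $\Z^d$, and Lemma \ref{lem:contact} applied at its minimum puts a translate of $\eta$ in $E_\infty(0)$. Now let
\[
h_R(x) = h(x) - h(0) + [p_R] \cdot x + u_R(0) - 1 .
\]
On $\bar Q_R$ we have $h_R - u_R \geq 2\epsilon |x|^2 - |x|_1 - h(0) - 1$. The right side does not depend on $R$ and is nonnegative outside a finite set, on which $u_R \to \infty$. For large $R$, therefore, $h_R \geq 0$ in $Q_R$ and $h_R \geq u_R$ on $\partial Q_R$. Since $h_R(0) < u_R(0)$, this contradicts Proposition \ref{prop:lap}.

\smallskip
By the two cases, the limits at $N = M + (l/d)I$ can agree only if $\bar F_\eta(M) + l/d = 0$.
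\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

\subsection{Sandpiles of any density}
In Section \ref{sec:proof}, up to the end of Step 1, high density enters only through \eqref{eq:order}, which rewrites admissibility in the form \eqref{eq:obstacle}. The Lipschitz property of $W$ enters only through $|\partial W| = 0$. We have therefore also proved the following.

\begin{theorem}
Let $d \geq 2$, let $\eta : \Z^d \to \Z$ be uniformly bounded, stationary, and ergodic, and let $W \subset \R^d$ be a bounded open set with $|\partial W| = 0$. There is a least admissible function $\bar v$. Almost surely, $\bar v_n \to \bar v$ uniformly and $\bar s_n \to \Delta \bar v + \E(\eta(0)) \one_W$ weakly-$*$.
\end{theorem}

This includes the range $d \leq \E(\eta(0)) \leq 2d-1$, which is only partly covered in \cite[Section 9.3]{BR21}. It does not tell us for which laws in that range the limit $\bar v$ is zero.

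\subsection{Rates of convergence}
The passage from $E_R(M)$ to $E_\infty(M)$ in \eqref{eq:intersection} is a compactness argument. For this reason the proof gives no rate of convergence, even for independent initial heights.

\end{document}
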